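\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\close}{\overline\Omega}
\newcommand{\Wz}{W_0^{1,\mathcal H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\par\vskip5pt\textbf{#1}\par}

\title[Sharp universal a priori bounds for double phase problems]{Sharp universal a priori bounds for superlinear double phase problems and Liouville theorems for operators with Orlicz growth}
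\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine exactly when the nonnegative solutions of the double phase Dirichlet problem with right-hand side $u^{r-1}$ obey an $L^\infty$-bound that does not depend on the solution. For $1<p<q<\min\{N,p^*\}$ and $q<r<q^*$, such a bound holds for every $\alpha$-H\"older continuous weight if and only if
$\frac1\alpha\big(\frac qp-1\big)<\frac1p-\frac1r<\frac1N$.
So, in contrast to the theorem of Gidas and Spruck, a superlinear exponent can be too small as well as too large. The bound extends to variable exponents, convection terms and growth between $p^*$ and $q^*$, and it yields solutions of nonvariational problems. It rests on Liouville theorems in the whole space and in the half-space, which we prove for operators with Orlicz growth in the full subcritical range.
\end{abstract}

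\maketitle

\section{Introduction}

Ho-Winkert \cite{HW} recently identified a critical growth for the double phase operator $-\dv\cA(x,\nabla u)$, where
\begin{equation}\label{operator}
\cA(x,\xi)=|\xi|^{p(x)-2}\xi+\mu(x)|\xi|^{q(x)-2}\xi,\qquad \HH(x,t)=t^{p(x)}+\mu(x)t^{q(x)}.
\end{equation}
For Lipschitz functions $1<p<q<N$ and $\mu\ge0$ with $q/p<1+1/N$, they embedded $W^{1,\HH}(\Omega)$ into the Musielak-Orlicz space generated by $t^{p^*}+\mu^{q^*/q}t^{q^*}$. They then considered right-hand sides with the subcritical growth $\Psi=t^{r}+\mu^{s/q}t^{s}$, where $p<r<p^*$ and $q<s<q^*$, and obtained for weak solutions an estimate of the form
\begin{equation}\label{HWbound}
\|u\|_\infty\le C\max\big\{\|u\|_\Psi^{\tau_1},\|u\|_\Psi^{\tau_2}\big\}.
\end{equation}
A sharp Sobolev conjugate for general Musielak-Orlicz spaces has since been found by Cianchi-Diening \cite{CD}.

Estimate \eqref{HWbound} controls one norm of $u$ by another. For the Laplacian much more is true: by Gidas-Spruck \cite{GS1,GS2}, all positive solutions of a Dirichlet problem with subcritical power growth are bounded by a single constant. We call such a bound \emph{universal}. Bounds of this kind are what degree theory needs in order to solve superlinear problems without variational structure. This raises the question whether subcritical growth gives universal bounds for double phase problems too.

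Our first goal is a complete answer for the model problem
\begin{equation}\label{model}
-\dv\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big)=u^{r-1},\quad u\ge0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a bounded $C^1$-domain $\Omega\subset\R^N$, with constant exponents $1<p<q<\min\{N,p^*\}$ and $q<r<q^*$. Given $\alpha\in(0,1]$, we prove that \eqref{model} has a universal bound for every $0\le\mu\in C^{0,\alpha}(\close)$ \emph{if and only if}
\begin{equation}\label{window}
\frac1\alpha\Big(\frac qp-1\Big)<\frac1p-\frac1r<\frac1N,
\end{equation}
see Theorem \ref{thm-iff}. The right inequality is $r<p^*$. The left one has no counterpart for the $p$-Laplacian. It bounds $r$ from below and excludes all $r$ close to $q$. Consequently, for every pair of constant exponents admitted in \cite{HW} there are a Lipschitz weight and a subcritical power for which the solution set of \eqref{model} is unbounded. Note also that \eqref{window} can be satisfied precisely when $q/p<1+\alpha/N$, the condition in the regularity theorem of Colombo-Mingione \cite{CM1}.

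We prove the universal bound for the more general problem
\begin{equation}\label{D}
\begin{aligned}
-\dv\cA(x,\nabla u)&=u^{r(x)-1}+\lambda\mu(x)^{\frac{s(x)}{q(x)}}u^{s(x)-1}+h(x,u,\nabla u),\quad u\ge0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with variable exponents, a constant $\lambda\ge0$ and a lower order term $h$. We need \eqref{window} at every point, together with $0<1/q-1/s<1/p-1/r$. Under the hypotheses of \cite{HW} this allows any H\"older continuous $s$ with $q<s<q^*$, once $r$ is close enough to $p^*$. Hence the growth may be arbitrarily close to the critical one. We do not claim that the restriction on $s$ is optimal.

Our second goal is to supply the Liouville theorems on which the bound depends. A blow-up near a zero of $\mu$ can retain both phases, so that the limit operator is not homogeneous. We therefore study
\begin{equation}\label{L}
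-\Delta_gu:=-\dv\Big(g(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=f(u),\qquad p-1\le\frac{tg'(t)}{g(t)}\le q-1.
\end{equation}
We show that \eqref{L} has no bounded positive solution in $\R^N$ if $f>0$ and $f(t)/t^{\sigma-1}$ is nonincreasing for some $\sigma<p^*$. No restriction on $q/p$ is needed, and $p^*$ cannot be replaced by a larger number. We prove the corresponding result in a half-space when $g$ and $f$ behave like powers at zero.

For the $p$-Laplacian, the Liouville theorem in $\R^N$ is due to Serrin-Zou \cite{SZ}. Universal bounds were obtained by Azizieh-Cl\'ement \cite{AC} and Ruiz \cite{Ruiz} under further restrictions, and by Zou \cite{Zou}, together with the half-space theorem, in the whole subcritical range. For the $(p,q)$-Laplacian we refer to Bhakta-Biswas-Filippucci \cite{BBF} (differential inequalities). Liouville theorems for this operator are an active subject, also by vector field methods, and we claim no priority for special cases of Theorem \ref{thm-RN} in which $g$ and $f$ are sums of powers. Our proof follows the method of \cite{GS1,SZ}, and it uses the Sobolev regularity of the stress field as in Ciraolo-Figalli-Roncoroni \cite{CFR}. The additional observation is that, once the gradient term in the vector field is taken to be the Legendre transform of the energy density, all terms caused by the lack of homogeneity have the good sign. In the half-space we combine the doubling argument of Pol\'a\v cik-Quittner-Souplet \cite{PQS} with a Rellich identity, in the spirit of Esteban-Lions \cite{EL} and Zou \cite{Zou}. Our counterexamples use the penalization method of del Pino-Felmer \cite{dPF}, with a Hardy potential as in Moroz-Van Schaftingen \cite{MVS}.

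Double phase energies go back to Zhikov \cite{Zhikov}. For their regularity theory we mention Colombo-Mingione \cite{CM1,CM2}, Baroni-Colombo-Mingione \cite{BCM}, H\"ast\"o-Ok \cite{HO} (a priori assumptions), Adamadze-Diening-Kopaliani-Ok \cite{ADKO} (Muckenhoupt conditions) and Ho-Kim-Winkert \cite{HKW} (logarithmic operators). The estimates in these works involve a norm of the solution. Ok \cite{Ok} treated minimizers in $L^m$ under the condition $q-p\le\alpha m/(N+m)$. The left inequality in \eqref{window} is the strict form of this condition for $m=N(r-p)/p$, the scale invariant exponent of $-\Delta_pu=u^{r-1}$. Double phase problems with convection were solved by Gasi\'nski-Winkert \cite{GW} under a coercivity assumption, which fails for \eqref{D}.

Section \ref{S2} collects the known results that we use. The Liouville theorems are proved in Section \ref{S3}, see Theorems \ref{thm-RN} and \ref{thm-half}. Section \ref{S4} contains the universal bound and its application to existence, see Theorems \ref{thm-bound} and \ref{thm-exist}. In Section \ref{S5} we construct unbounded sequences of solutions whenever \eqref{window} fails, see Propositions \ref{prop-low} and \ref{prop-high}, and we deduce Theorem \ref{thm-iff}.

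\section{Preliminaries and Notations}\label{S2}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded domain of class $C^1$. For $m>1$ we put $m'=m/(m-1)$, and for $1<m<N$
\[
m^*=\frac{Nm}{N-m},\qquad m_*=\frac{(N-1)m}{N-m}.
\]
The minimum and maximum of $m\in C(\close)$ are written $m^-$ and $m^+$, and $t_+=\max\{t,0\}$. Balls are centered at the origin unless another center is indicated. Cutoff functions are smooth and take values in $[0,1]$.

The space $\Wz(\Omega)$ is the closure of $C_c^\infty(\Omega)$ for the norm $\|u\|_\HH+\|\nabla u\|_\HH$, where $\|\cdot\|_\HH$ is the Luxemburg norm. Its elements are extended by zero to $\R^N$. We take the following facts from Crespo-Blanco-Gasi\'nski-Harjulehto-Winkert \cite[Sections 2 and 3]{CGHW}.

\begin{proposition}\label{prop-space}
Let $p,q\in C(\close)$ with $1<p<N$ and $p<q<p^*$, and let $0\le\mu\in L^\infty(\Omega)$. Then $\Wz(\Omega)$ is reflexive and closed under truncation, and $\|u\|:=\|\nabla u\|_\HH$ is an equivalent norm. The map $\mathcal Lu=-\dv\cA(x,\nabla u)$ is a homeomorphism of $\Wz(\Omega)$ onto its dual. It is of type $(S_+)$, that is, $u_n\rightharpoonup u$ and $\limsup\langle\mathcal Lu_n,u_n-u\rangle\le0$ imply $u_n\to u$.
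\end{proposition}

If $\phi(t)$ is a nonnegative combination of powers of $t$ with exponents in $(1,m]$, then
\begin{equation}\label{young}
\frac{\phi(t)}t\,\tau\le\eps\phi(t)+\eps^{1-m}\phi(\tau)\qquad\text{for }t,\tau>0,\ 0<\eps\le1.
\end{equation}
To see this, distinguish the cases $\tau\le\eps t$ and $\tau>\eps t$.

The next estimates are classical. For (i) see Ladyzhenskaya-Ural'tseva \cite[Chapter 2, Section 5]{LU}, and for (ii) and (iii) see Serrin \cite{Serrin} and Pucci-Serrin \cite[Chapter 7]{PS}.

\begin{proposition}\label{prop-classical}
Let $1<m<N$, $\theta>N/m$, $L\ge1$, let $U$ be bounded and open, and let $0\le v\in W^{1,m}(U)$.
\begin{enumerate}
\item[(i)] Suppose that $k_0\ge0$ and that, for all $k\ge k_0$, we have $(v-k)_+\in W_0^{1,m}(U)$ and
\[
\int_U|\nabla(v-k)_+|^m\le\int_UF\,(v-k)_+.
\]
If $F\in L^\theta(U)$, then $v\le k_0+C\|F\|_\theta^{1/(m-1)}$ with $C=C(N,m,\theta,|U|)$. If $F\le v^{\varrho-1}$ with $m<\varrho<m^*$, then $v$ is bounded.
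\item[(ii)] Suppose that $-\dv X\le d\,v^{m-1}+L\kappa^{m-1}$ in $U$, where $\kappa\ge0$, $\|d\|_\theta\le L$ and
\[
X\cdot\nabla v\ge L^{-1}|\nabla v|^m,\qquad|X|\le L\big(|\nabla v|^{m-1}+\kappa^{m-1}\big).
\]
Then $\esssup_{U'}v\le C(\|v\|_{L^m(U)}+\kappa)$ for $U'\Subset U$, with $C=C(N,m,\theta,L,U,U')$.
\item[(iii)] Suppose that $U=B_{3\rho}$ and $-\dv(a|\nabla v|^{m-2}\nabla v)=d\,v^{m-1}$ with $L^{-1}\le a(x)\le L$ and $|d|\le L\rho^{-m}$. Then $\sup_{B_{2\rho}}v\le C\inf_{B_{2\rho}}v$ with $C=C(N,m,L)$.
\end{enumerate}
\end{proposition}

We also need the H\"older estimate for the classes $\mathfrak B_m$, see \cite[Chapter 2, Theorems 6.1 and 7.1]{LU}.

\begin{proposition}\label{prop-LU}
Let $1<m<N$ and let $D$ be an open set with $|B_\rho(z)\setminus D|\ge L^{-1}\rho^N$ for $z\in\partial D$ and $\rho\le1$. Let $v\in W^{1,m}(B_2)$ satisfy $0\le v\le2$ and vanish outside $D$. Suppose that, whenever $B_\rho(z)\subset B_2$, $0<\rho'<\rho\le1$ and $0\le k\le2$, the inequality
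\begin{equation}\label{DG}
\int_{B_{\rho'}(z)}|\nabla w|^m\le L\Big(1+\frac{\esssup_{B_\rho(z)}w}{\rho-\rho'}\Big)^m\,\big|B_\rho(z)\cap\{w>0\}\big|
\end{equation}
holds for $w=(v-k)_+$ and, if $B_\rho(z)\subset D$, also for $w=(k-v)_+$. Then $\|v\|_{C^{0,\vartheta}(B_1)}\le C$, where $\vartheta>0$ and $C$ depend only on $N,m,L$.
\end{proposition}

For the operator $\Delta_g$ in \eqref{L} we make the following assumption.
\begin{enumerate}
\item[(G)] The function $g\in C^1(0,\infty)$ is positive, and $p-1\le tg'(t)/g(t)\le q-1$ for all $t>0$, with constants $1<p<N$ and $p\le q<\infty$.
\end{enumerate}
We put $g(0)=0$, $G(t)=\int_0^tg$ and $A(\xi)=g(|\xi|)\xi/|\xi|$. By (G), the function $g(t)/t^{p-1}$ is nondecreasing, $g(t)/t^{q-1}$ is nonincreasing, and $G(t)\le tg(t)/p$. The following result combines Lieberman \cite[Theorem 1.7]{Lieb} and Cianchi-Maz'ya \cite[Theorem 2.1]{CiM}.

\begin{proposition}\label{prop-reg}
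Let \textup{(G)} hold and let $u\in W^{1,G}(B_2)\cap L^\infty(B_2)$ be a weak solution of $-\Delta_gu=F\in L^\infty(B_2)$. Then $\|u\|_{C^{1,\vartheta}(B_1)}\le C$, where $\vartheta>0$ and $C$ depend only on $N,p,q$ and on upper bounds for $g(1)$, $1/g(1)$, $\|u\|_\infty$, $\|F\|_\infty$. Moreover, $A(\nabla u)\in W^{1,2}(B_1)$.
\end{proposition}

Finally, we record a lower barrier.

\begin{lemma}\label{lem-barrier}
Let \textup{(G)} hold, let $\nu=\frac{N-p}{p-1}$ and $0<\rho<R$, and let $0\le u\in C^1(\overline{B_R})$ satisfy $-\Delta_gu\ge0$ in $B_R$. Then
\[
u(x)\ge\Big(\min_{\overline{B_\rho}}u\Big)\frac{|x|^{-\nu}-R^{-\nu}}{\rho^{-\nu}-R^{-\nu}}\qquad\text{for }\rho\le|x|\le R.
\]
In particular, a nonnegative $C^1$-supersolution in a domain is either positive or identically zero.
\end{lemma}

\begin{proof}
We may assume that the minimum is positive. Write the right-hand side as $w(|x|)$. Then $t^{N-1}g(|w'(t)|)$ is a positive multiple of $g(|w'|)/|w'|^{p-1}$, which is nonincreasing in $t$. Thus $-\Delta_gw\le0$, and the inequality follows by weak comparison. If $u$ were neither positive nor zero, some ball contained in $\{u>0\}$ would have a zero of $u$ on its boundary. The inequality gives $\nabla u\ne0$ at this interior minimum point, which is impossible.
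\end{proof}

\section{Liouville theorems for operators with Orlicz growth}\label{S3}

In this section $p$ and $q$ are the constants from (G). The nonlinearity is subcritical in the following sense.
\begin{enumerate}
\item[(F)] The function $f\in C[0,\infty)\cap C^1(0,\infty)$ is positive on $(0,\infty)$, and there is $\sigma<p^*$ such that $tf'(t)\le(\sigma-1)f(t)$ for all $t>0$.
\end{enumerate}

We begin with the whole space.

\begin{theorem}\label{thm-RN}
Let \textup{(G)} and \textup{(F)} hold and let $0\le u\in C^1(\R^N)$ be a weak solution of $-\Delta_gu=f(u)$ in $\R^N$. Suppose that $u$ is bounded, or that $\liminf_{t\to\infty}f(t)/t^{q-1+\delta}>0$ for some $\delta>0$. Then $u\equiv0$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem-barrier}, $u$ is positive and
\begin{equation}\label{lower}
u\ge cR^{-\frac{N-p}{p-1}}\quad\text{in }B_{2R},\qquad R\ge1.
\end{equation}
Here and below, constants may depend on $u$ but not on $R$. We may assume $\sigma>p$. Since $p_*(1-1/p^*)=\frac{N-1}N(p^*-1)$, we can fix $b$ such that
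\begin{equation}\label{b}
1<b<p_*,\qquad b\Big(1-\frac1{p^*}\Big)>\frac{N-1}N(\sigma-1),
\end{equation}
and we put $a=2-b$. We write $f$ for $f(u)$ and define
\[
X=A(\nabla u),\qquad P=X\cdot\nabla u,\qquad Q=P-G(|\nabla u|),\qquad z=\frac Pu,\qquad E=DX+\frac fNI,
\]
where $(DX)_{ij}=\partial_jX_i$. The field $X$ is continuous and belongs to $W^{1,2}_{\rm loc}$ by Proposition \ref{prop-reg}. The equation says that $\tr E=0$, and (G) gives
\begin{equation}\label{Q}
P/p'\le Q\le P.
\end{equation}

\step{Step 1. A differential inequality.}

Almost everywhere on $\{X=0\}$ we have $DX=0$, while $\dv X=-f<0$. So this set is null. On its open complement, $\nabla u=A^{-1}(X)\in W^{1,2}_{\rm loc}$ and $DX=S\,D^2u$ with $S=DA(\nabla u)$. The matrix $S$ is symmetric. It has the eigenvalue $s_1=g'(|\nabla u|)$ in the direction of $\nabla u$, and its other eigenvalues are $s_i=g(|\nabla u|)/|\nabla u|$. Since $S^{-1}E$ is symmetric, in a corresponding orthonormal eigenbasis we have $\tr(E^2)=\sum_{i,j}(s_j/s_i)E_{ij}^2$. Put $w=E_{11}$, so that $\nabla u\cdot EX=Pw$. From (G) and $\tr E=0$ we obtain
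\begin{equation}\label{trace}
\tr(E^2)\ge c|E|^2,\qquad\tr(E^2)\ge\sum_iE_{ii}^2\ge\frac N{N-1}w^2.
\end{equation}

The identity $\dv((DX)X)=\tr((DX)^2)+X\cdot\nabla\dv X$ holds in distributions by mollification, because $X\in W^{1,2}_{\rm loc}$ and $\dv X\in C^1$. It yields
\[
\dv(EX)=\tr(E^2)-\frac{N-1}Nf'(u)P.
\]
Next, $Q$ is the Legendre transform of $\xi\mapsto G(|\xi|)$ evaluated at $X$. This transform is of class $C^1$ with gradient $A^{-1}$. Hence $Q\in W^{1,2}_{\rm loc}$ and
\[
X\cdot\nabla Q=\nabla u\cdot(DX)X=P\Big(w-\frac fN\Big).
\]
Consider the vector field $V=u^aEX-bu^{a-1}QX$. The last two formulas give
\begin{align*}
\dv V&=u^a\tr(E^2)+(a-b)u^{a-1}Pw+b(1-a)u^{a-2}QP\\
&\quad+u^{a-1}\Big[bf\Big(\frac PN+Q\Big)-\frac{N-1}Nuf'(u)P\Big].
\end{align*}
Both terms containing $Q$ have positive coefficients, as $1-a=b-1>0$. So \eqref{Q} and (F) imply
\[
u^{-a}\dv V\ge\tr(E^2)-2(b-1)wz+\frac{b(b-1)}{p'}z^2+\Big[b\Big(1-\frac1{p^*}\Big)-\frac{N-1}N(\sigma-1)\Big]fz.
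\]
The form $\frac N{N-1}w^2-2(b-1)wz+\frac{b(b-1)}{p'}z^2$ is positive definite if $\frac{b-1}b<\frac N{(N-1)p'}$, and this is equivalent to $b<p_*$. By \eqref{b}, \eqref{Q} and \eqref{trace} we conclude that
\begin{equation}\label{divV}
\dv V\ge cu^a\big(|E|^2+z^2+fz\big),\qquad|V|\le Cu^a\big(|E|+z\big)|X|.
\end{equation}

\step{Step 2. An integral estimate.}

Let $R\ge1$ and let $\zeta$ be a cutoff function supported in $B_{2R}$ with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le2/R$. Let $m>2q$ be large, depending only on the exponents. Testing \eqref{divV} with $\zeta^m$ and using Young's inequality, we get
\[
\int u^a(z^2+fz)\zeta^m\le CR^{-2}\int u^a|X|^2\zeta^{m-2}.
\]
Testing the equation with $u^af\zeta^m$ and using (F), we get
\[
\int u^af^2\zeta^m\le C\int u^afz\,\zeta^m+CR^{-1}\int u^af|X|\zeta^{m-1}.
\]
Together these give, with some $C_1\ge1$,
\[
\int u^a(f^2+z^2)\zeta^m\le C_1^2R^{-2}\int u^a|X|^2\zeta^{m-2}.
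\]
Where $R\zeta|\nabla u|\ge C_1u$, we have $C_1^2R^{-2}|X|^2\le z^2\zeta^2$. At the other points of $\{\zeta>0\}$ we have
$|X|\le g(C_1u/(R\zeta))\le CR^{1-p}\zeta^{1-q}g(u)$. Therefore
\[
\int u^af^2\zeta^m\le\int\Theta,\qquad\text{where }\Theta:=C_2R^{-2p}u^ag(u)^2\zeta^{m-2q}.
\]
Let $Z=\{u^af^2\zeta^m<2\Theta\}\subset B_{2R}$. Absorbing the integral over the complement of $Z$, we arrive at
\begin{equation}\label{Z}
\int_{B_R}u^af^2\le2\int_Z\Theta,\qquad\text{and}\qquad\frac{f(u)}{g(u)}\le CR^{-p}\zeta^{-q}\quad\text{on }Z.
\end{equation}

\step{Step 3. Conclusion.}

It suffices to show $\sup_Z\Theta=o(R^{-N})$, since then \eqref{Z} contradicts $f(u)>0$ as $R\to\infty$. Put $L=\sup u$ if $u$ is bounded, and $L=1$ otherwise. For $t\le L$ we have $f(t)\ge ct^{\sigma-1}$ and $g(t)\le Ct^{p-1}$. Thus, on $Z\cap\{u\le L\}$,
\[
\Theta\le CR^{-2p}u^{2p-b}\zeta^{m-2q},\qquad u\le CR^{-\frac p{\sigma-p}}\zeta^{-\frac q{\sigma-p}}\le CR^{-\frac{N-p}p}\zeta^{-\frac q{\sigma-p}}.
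\]
If $b\le2p$, we insert this upper bound for $u$. For large $m$ we obtain $\Theta\le CR^{-\kappa}$ with
\[
\kappa=2p+(2p-b)\frac{N-p}p>2p+(2p-p_*)\frac{N-p}p=N+1.
\]
If $b>2p$, we insert \eqref{lower} and obtain $\Theta\le CR^{-\kappa}$ with
\[
\kappa=2p-(b-2p)\frac{N-p}{p-1}>2p-(p_*-2p)\frac{N-p}{p-1}=\frac{p(N-1)}{p-1}>N.
\]
If $u$ is unbounded, it remains to consider $Z\cap\{u>1\}$. There $g(u)\le Cu^{q-1}$ and $f(u)\ge cu^{q-1+\delta}$, so $u^\delta\le CR^{-p}\zeta^{-q}$. With $k=\max\{N,2q/\delta\}$ and $m\ge q(k+2)$, it follows that $\Theta\le Cu^{\delta k}\zeta^{m-2q}\le CR^{-pk}$. Since $pk>N$, the theorem is proved.
\end{proof}

\begin{remark}
The number $p^*$ is optimal, also for the $(p,q)$-Laplacian. Let $g(t)=t^{p-1}+t^{q-1}$ with $p<q$, let $f(t)=t^{r-1}$ with $r>p^*$, and let $u$ be a radial solution with $u(0)>0$ small. As long as $u>0$, both $u$ and $Q+u^r/r$ decrease with the radius, so $|\nabla u|$ stays small. If $u$ had a first zero $R$, the Pohozaev identity would give
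\[
\int_{B_R}\Big[\Big(1+\frac Nr-\frac Np\Big)|\nabla u|^p+\Big(1+\frac Nr-\frac Nq\Big)|\nabla u|^q\Big]\ge0.
\]
But the integrand is negative for small nonzero gradients. Hence $u$ is a bounded positive solution in $\R^N$.
\end{remark}

Next, we consider the half-space $\R^N_+=\{x=(x',x_N):x_N>0\}$.

\begin{theorem}\label{thm-half}
Let \textup{(G)} and \textup{(F)} hold. Suppose that, for some $r>p$, the functions $g(t)/t^{p-1}$ and $f(t)/t^{r-1}$ have finite positive limits as $t\to0^+$. Let $0\le u\in C^1(\overline{\R^N_+})$ be a bounded weak solution of $-\Delta_gu=f(u)$ in $\R^N_+$ with $u=0$ on $\partial\R^N_+$. Then $u\equiv0$.
\end{theorem}

\begin{proof}
Condition (F) forces $r\le\sigma<p^*$. So $\gamma:=p/(r-p)$ satisfies $(\gamma+1)p=\gamma r>N$. By odd reflection and Proposition \ref{prop-reg}, $\nabla u$ is bounded. Hence
\begin{equation}\label{compar}
c|\nabla u|^{p-1}\le g(|\nabla u|)\le C|\nabla u|^{p-1},\qquad f(u)\le Cu^{r-1}.
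\end{equation}
We put $\psi(x')=\partial_Nu(x',0)\ge0$.

\step{Step 1. The estimate $u\le Cx_N^{-\gamma}$.}

Suppose that it fails along points $z_n$. Let $B^n$ be the largest ball in $\R^N_+$ centered at $z_n$, and let $x_n$ maximize $u^{1/\gamma}\dist(\cdot,\partial B^n)$ over $B^n$. The maximal value $2R_n$ tends to infinity. With $\eps_n=u(x_n)$, the functions $w_n(y)=\eps_n^{-1}u(x_n+\eps_n^{-1/\gamma}y)$ satisfy $w_n(0)=1$ and $w_n\le2^\gamma$ in $B_{R_n}$. They solve $-\Delta_{g_n}w_n=f_n(w_n)$, where
\[
g_n(t)=\tau_n^{1-p}g(\tau_nt),\qquad\tau_n=\eps_n^{r/p},\qquad f_n(t)=\eps_n^{1-r}f(\eps_nt).
\]
The sequence $\eps_n$ is bounded. Along a subsequence, $(g_n,f_n)$ therefore converges locally uniformly, either to a rescaled copy of $(g,f)$ or to positive multiples of $t^{p-1}$ and $t^{r-1}$. In both cases the limit satisfies (G) and (F). By Proposition \ref{prop-reg}, a subsequence of $w_n$ converges in $C^1_{\rm loc}$ to a bounded entire solution $w\ge0$ with $w(0)=1$. This contradicts Theorem \ref{thm-RN}.

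\step{Step 2. Control of $u$ by its normal derivative.}

By Step 1, $u^{r-p}\le Cx_N^{-p}$. In view of \eqref{compar}, Proposition \ref{prop-classical}(iii) with $\rho=x_N/4$ gives $u\ge cu(x)$ on $B_{x_N/2}(x)$. Lemma \ref{lem-barrier} in the ball $B_{x_N}(x)$, which touches the boundary at $(x',0)$, then yields $\psi(x')\ge cu(x)/x_N$. Thus
\begin{equation}\label{twobounds}
\Big(\frac{u(x)}{x_N}\Big)^p\le C\min\big\{\psi(x')^p,\,x_N^{-\gamma r}\big\}.
\end{equation}
Let $B_R^+=B_R\cap\R^N_+$. We test the equation with $u\zeta^p$, where $\zeta$ is a cutoff function between $B_{2R}$ and $B_{4R}$. Since $u^r\le C(u/x_N)^p$, this gives
\begin{equation}\label{cacc-half}
\int_{B_{2R}^+}\big(|\nabla u|^p+u^r\big)\le C\int_{B_{4R}^+}\Big(\frac u{x_N}\Big)^p.
\end{equation}

\step{Step 3. A Rellich identity and iteration.}

Let $F(t)=\int_0^tf$ and $Y=\partial_Nu\,A(\nabla u)+\big(F(u)-G(|\nabla u|)\big)e_N$. We claim that $\dv Y=0$. Let $0\le\ph\in C_c^\infty(\R^N_+)$ and let $\delta_\eps$ denote the difference quotient in the direction $e_N$. For $\eps>0$, convexity gives $A(\nabla u)\cdot\nabla\delta_\eps u\le\delta_\eps\big(G(|\nabla u|)\big)$. Testing with $\ph\,\delta_\eps u$ and letting $\eps\to0^+$, we find $\int Y\cdot\nabla\ph\ge0$. Negative $\eps$ gives the reverse inequality, and the claim follows.

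The field $Y$ is continuous up to the boundary, where $Y_N=\psi g(\psi)-G(\psi)\ge c\psi^p$. Put $I(R)=\int_{|x'|<R}\psi^p\,dx'$. We test $\dv Y=0$ with a cutoff function between $B_R$ and $B_{2R}$ and apply \eqref{cacc-half}. Then we split the integral at height $\eta R$, where $\eta\in(0,1)$, and use the two bounds in \eqref{twobounds}. For $R\ge1$ this gives
\[
I(R)\le\frac CR\int_{B_{4R}^+}\Big(\frac u{x_N}\Big)^p\le C_1\eta\,I(4R)+C_\eta R^{N-1-\gamma r}\le C_1\eta\,I(4R)+\frac{C_\eta}R,
\]
with $C_1$ independent of $\eta$. Choose $\eta$ with $C_1\eta\le4^{-N}$ and iterate to get $I(R)\le4^{-Nk}I(4^kR)+C/R$. Since $I(R)\le CR^{N-1}$, letting $k\to\infty$ shows that $I(R)\le C/R$. Hence $\psi\equiv0$, and \eqref{twobounds} gives $u\equiv0$.
\end{proof}

\section{Universal a priori bounds for double phase problems with variable exponents}\label{S4}

We now study problem \eqref{D}, with $\cA$ and $\HH$ as in \eqref{operator} and
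\[
\Psi(x,t)=t^{r(x)}+\lambda\mu(x)^{\frac{s(x)}{q(x)}}t^{s(x)}.
\]
Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] We have $\alpha\in(0,1]$, $\lambda\ge0$ and $0\le\mu\in C^{0,\alpha}(\close)$. The exponents $p,q,r,s\colon\close\to(1,\infty)$ are H\"older continuous and satisfy $p<q<N$, $q<s$ and
\[
\max\Big\{\frac1\alpha\Big(\frac qp-1\Big),\ \frac1q-\frac1s\Big\}<\frac1p-\frac1r<\frac1N\qquad\text{on }\close.
\]
\item[(H2)] The function $h\colon\Omega\times[0,\infty)\times\R^N\to\R$ is Carath\'eodory. There is $\omega\colon[1,\infty)\to[0,\infty)$ with $\omega(M)\to0$ as $M\to\infty$ such that
\[
M|h(x,t,\xi)|\le\omega(M)\big[\Psi(x,M)+\HH(x,|\xi|)\big]\qquad\text{whenever }M\ge1,\ 0\le t\le M.
\]
\end{enumerate}
Hypothesis (H1) implies $q<r<p^*$, $s<q^*$ and $q<p+\alpha$. By Young's inequality, (H2) holds for instance if $|h|\le C\big(1+t^{\varrho-1}+\HH(x,|\xi|)^{1/\varrho'}\big)$ with a constant $1<\varrho<r^-$.

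\begin{definition}
A solution of \eqref{D} is a nonnegative function $u\in\Wz(\Omega)\cap L^\infty(\Omega)$ which satisfies the equation weakly for all test functions in $\Wz(\Omega)\cap L^\infty(\Omega)$. The same convention applies to \eqref{model}.
\end{definition}

Under the structure conditions of \cite{HW}, boundedness of each weak solution is automatic by \cite[Theorem 4.2]{HW}. For \eqref{model} with $r<p^*$ it follows from Proposition \ref{prop-classical}(i).

\begin{theorem}\label{thm-bound}
Let \textup{(H1)} and \textup{(H2)} hold. Then every solution $u$ of \eqref{D} satisfies
\[
\|u\|_\infty\le C,
\]
where $C$ depends only on $\Omega,\alpha,\lambda,p,q,r,s,\omega$ and on an upper bound for $\|\mu\|_{C^{0,\alpha}(\close)}$.
\end{theorem}

\begin{proof}
Suppose that there are solutions $u_n$ with $\|u_n\|_\infty\to\infty$, for weights $\mu_n$ bounded in $C^{0,\alpha}(\close)$ and functions $h_n$ satisfying (H2) with the same $\omega$. We write $\HH_n$ and $\Psi_n$ accordingly, and we pass to subsequences without comment.

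\step{Step 1. The intrinsic rescaling.}

Choose a Lebesgue point $x_n\in\Omega$ of $u_n$, with value $M_n$, such that
\begin{equation}\label{Tn}
T_n:=\Psi_n(x_n,M_n)\ge\frac23\esssup_{x\in\Omega}\Psi_n(x,u_n(x)).
\end{equation}
Define $\tau_n$ by $\HH_n(x_n,\tau_n)=T_n$ and put $\ell_n=M_n/\tau_n$. Then $T_n,M_n,\tau_n\to\infty$. Let $x_n\to x_0$, and let $p_0,q_0,r_0,s_0$ be the values of the exponents at $x_0$. In this step, exponents without an argument are evaluated at $x_n$. We have
\[
M_n\le T_n^{1/r},\qquad cT_n^{1/q}\le\tau_n\le T_n^{1/p},\qquad\ell_n\le CT_n^{1/r-1/q}.
\]
Since $r>q$, the lengths $\ell_n$ decay at least like a fixed negative power of $T_n$. The left inequality in \eqref{window} enters through the estimate
\begin{equation}\label{key}
\frac{\ell_n^\alpha\tau_n^q}{T_n}=\frac{M_n^\alpha\tau_n^{q-\alpha}}{T_n}\le T_n^{\frac qp-1-\alpha(\frac1p-\frac1r)}\to0.
\end{equation}
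We may assume that
\[
\frac{\tau_n^p}{T_n}\to c_1,\qquad\frac{\mu_n(x_n)\tau_n^q}{T_n}\to c_2,\qquad\frac{M_n^r}{T_n}\to d_1,\qquad\frac{\lambda\mu_n(x_n)^{s/q}M_n^s}{T_n}\to d_2,
\]
where $c_1+c_2=d_1+d_2=1$. Set
\[
g(t)=c_1t^{p_0-1}+c_2t^{q_0-1},\qquad f(t)=d_1t^{r_0-1}+d_2t^{s_0-1}.
\]
For $y\in D_n:=(\Omega-x_n)/\ell_n$ and $x=x_n+\ell_ny$, define
\[
v_n(y)=\frac{u_n(x)}{M_n},\qquad\phi_n(y,t)=\frac{\HH_n(x,\tau_nt)}{T_n},\qquad f_n(y,t)=\frac{\Psi_n(x,M_nt)}{T_nt}.
\]
We claim that
\begin{equation}\label{conv}
\phi_n(y,t)/t\to g(t),\qquad f_n(y,t)\to f(t)\qquad\text{uniformly for bounded }y\in D_n\text{ and bounded }t.
\end{equation}
For bounded $y$, the exponents at $x$ and at $x_n$ differ by $o(1/\log T_n)$. So in any power whose base has a logarithm of size $O(\log T_n)$, they may be interchanged at the cost of a factor $1+o(1)$. Together with \eqref{key} and $|\mu_n(x)-\mu_n(x_n)|\le C\ell_n^\alpha$, this proves the first limit. It also handles the first term of $f_n$. For the second term we distinguish two cases.

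If $c_1>0$, then $\tau_n\ge cT_n^{1/p}$, and \eqref{key} gives $\mu_n(x)\le CT_n\tau_n^{-q}\le CT_n^{1-q/p}$. By (H1),
\[
\frac{\mu_n(x)^{s(x)/q(x)}M_n^{s(x)}}{T_n}\le CT_n^{\,s[(\frac1q-\frac1s)-(\frac1p-\frac1r)]}\to0.
\]
So $d_2=0$ and \eqref{conv} holds.

If $c_1=0$, then $c_2=1$. Now \eqref{key} gives $\mu_n(x)/\mu_n(x_n)\to1$, and $cT_n^{1-q/p}\le\mu_n(x_n)\le C$. Again \eqref{conv} follows.

We have also found that
\begin{equation}\label{cases}
\begin{aligned}
&\text{either}&&c_1>0,\quad f(t)=t^{r_0-1},\quad p_0<r_0<p_0^*,\\
&\text{or}&&g(t)=t^{q_0-1},\quad q_0<r_0<q_0^*,\quad q_0<s_0<q_0^*.
\end{aligned}
\end{equation}
In both cases $(g,f)$ satisfies the hypotheses of Theorems \ref{thm-RN} and \ref{thm-half}. The lower index in (G) is $p_0$ in the first case and $q_0$ in the second.

\step{Step 2. Compactness.}

Fix $R>2$ and let $n$ be large. By \eqref{Tn} we have $v_nf_n(y,v_n)\le3/2$, while $2f_n(y,2)\to2f(2)>2$. Hence $0\le v_n\le2$ in $B_R$. With $A_n(y,\xi)=\phi_n(y,|\xi|)\xi/|\xi|^2$, the equation and (H2) for $M=2M_n$ give
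\begin{equation}\label{rescaled}
-\dv A_n(y,\nabla v_n)=F_n,\qquad|F_n-f_n(y,v_n)|\le o(1)\big(1+\phi_n(y,|\nabla v_n|)\big)\quad\text{in }D_n\cap B_R.
\end{equation}

We claim that, for $y,\bar y\in D_n\cap B_R$,
\begin{equation}\label{A1}
\tfrac12\le\phi_n(y,t)\le C\phi_n(\bar y,t)\qquad\text{if }t\ge1\text{ and }t|y-\bar y|\le6.
\end{equation}
The lower bound follows from \eqref{conv}. The corresponding points of $\Omega$ satisfy $|x-\bar x|\le6\ell_n/t$, so their exponents differ by $O(1/\log(\tau_nt))$. Therefore
\[
\HH_n(x,\tau_nt)\le C\HH_n(\bar x,\tau_nt)+C(\ell_n/t)^\alpha(\tau_nt)^{q(\bar x)}.
\]
By \eqref{key} and $q<p+\alpha$, the last term is at most $CT_nt^{p(\bar x)}\le C\HH_n(\bar x,\tau_nt)$. This proves \eqref{A1}.

Let $B_\rho(z)\subset B_R$ and $0\le k\le2$. Let $w=(v_n-k)_+$ or, if $B_\rho(z)\subset D_n$, let $w=(k-v_n)_+$. We test \eqref{rescaled} with $w\zeta^{q^+}$, where $\zeta$ is a cutoff function supported in $B_\rho(z)$. Since $w\le2$, the gradient term on the right can be absorbed, and \eqref{young} yields
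\begin{equation}\label{cacc}
\int_{\{w>0\}}\phi_n(y,|\nabla w|)\zeta^{q^+}\le C\int_{\{w\zeta>0\}}\big[1+\phi_n(y,w|\nabla\zeta|)\big].
\end{equation}
Now let $\rho'<\rho\le1$, $\delta=\rho-\rho'$ and $t_0=1+\delta^{-1}\esssup_{B_\rho(z)}w\le3/\delta$. Take $z'\in B_{\rho'}(z)$. By \eqref{A1}, the values of $\phi_n(\cdot,t_0)$ on $D_n\cap B_\delta(z')$ are mutually comparable and at least $1/2$. Moreover, $\phi_n(y,t)\ge(t/t_0)^{p^-}\phi_n(y,t_0)$ for $t\ge t_0$. So \eqref{cacc} implies
\[
\int_{B_{\delta/2}(z')}|\nabla w|^{p^-}\le Ct_0^{p^-}\big|B_\delta(z')\cap\{w>0\}\big|.
\]
Summing over a covering of $B_{\rho'}(z)$ with bounded overlap, we obtain \eqref{DG} with $m=p^-$. The sets $D_n$ satisfy the density condition of Proposition \ref{prop-LU} uniformly. Hence $v_n\to v$ locally uniformly in $\R^N$, where $0\le v\le2$ and $v(0)=1$.

Since $\Omega$ is of class $C^1$, the sets $D_n$ converge locally to a set $D$ which is either $\R^N$ or an open half-space, and $v=0$ outside $D$. Finally, \eqref{cacc} with $w=v_n$ shows that $\phi_n(\cdot,|\nabla v_n|)$ is bounded in $L^1(D_n\cap B_R)$ for every $R$. Thus $F_n\to f(v)$ in $L^1_{\rm loc}(D)$.

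\step{Step 3. The limit equation.}

Let $m=q_0$ if $c_2>0$, and $m=p_0$ otherwise. For each $m_1\in(1,m)$ and large $n$ we have $\phi_n(y,t)\ge ct^{m_1}$ for $t\ge1$ and $y\in D_n\cap B_R$, with $c$ independent of $m_1$. So $\nabla v_n\rightharpoonup\nabla v$ in $L^{m_1}_{\rm loc}$, and letting $m_1\to m$ gives $v\in W^{1,m}_{\rm loc}(\R^N)$.

Put $X_n=A_n(y,\nabla v_n)$. By \eqref{young}, $|X_n||\eta|\le\phi_n(y,|\nabla v_n|)+\phi_n(y,|\eta|)$ for all $\eta\in\R^N$. Hence $X_n$ is bounded in $L^{(q^+)'}_{\rm loc}(D)$. Its weak limit $X$ satisfies $\int_UX\cdot\eta\le C_U+C\int_U|\eta|^m$ for $U\Subset D$ and all bounded fields $\eta$. Thus $X\in L^{m'}_{\rm loc}(D)$, and $-\dv X=f(v)$ in $D$.

Let $\xi\in\R^N$ and $0\le\ph\in C_c^\infty(D)$, and put $w_n=v_n-\xi\cdot y$ and $w=v-\xi\cdot y$. By monotonicity and \eqref{rescaled},
\[
0\le\int\ph\,\big(X_n-A_n(y,\xi)\big)\cdot\nabla w_n=\int F_nw_n\ph-\int w_nX_n\cdot\nabla\ph-\int\ph\,A_n(y,\xi)\cdot\nabla w_n.
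\]
We pass to the limit on the right and test $-\dv X=f(v)$ with $w\ph\in W^{1,m}$. This gives $\int\ph\,(X-A(\xi))\cd(\nabla v-\xi)\ge0$. So, almost everywhere, $(X-A(\xi))\cdot(\nabla v-\xi)\ge0$ for all $\xi$. Since $A$ is continuous, it follows that $X=A(\nabla v)$.

We have shown that $-\Delta_gv=f(v)$ in $D$. By Proposition \ref{prop-reg}, after odd reflection if $D$ is a half-space, $v\in C^1(\overline D)$. In view of \eqref{cases} and $v(0)=1$, this contradicts Theorem \ref{thm-RN} or Theorem \ref{thm-half}.
\end{proof}

The bound leads to solutions of superlinear problems with convection, by the fixed point scheme of de Figueiredo-Lions-Nussbaum \cite{dFLN}.

\begin{theorem}\label{thm-exist}
Let \textup{(H1)} hold with $\alpha=1$ and with Lipschitz exponents $p,q$. Suppose that $q^+<s^-$ and that $h$ is a Carath\'eodory function satisfying
\[
0\le h(x,t,\xi)\le C\big(t^{\varrho-1}+|\xi|^{p(x)/\varrho'}\big)\qquad\text{for a constant }\varrho\in(q^+,r^-).
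\]
Then \eqref{D} has a nontrivial solution.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the cone of nonnegative functions in $\Wz(\Omega)$, and let $\mathcal N(u)$ be the right-hand side of \eqref{D}. By \cite[Proposition 3.7]{HW}, the maps $u\mapsto u\in L^{r(\cdot)}(\Omega)$ and $u\mapsto\mu^{1/q}u\in L^{s(\cdot)}(\Omega)$ are compact on $\Wz(\Omega)$. So $\mathcal N\colon\mathcal P\to\Wz(\Omega)^*$ is continuous and compact. For $\kappa\ge0$, the map $\mathcal K_\kappa(u)=\mathcal L^{-1}(\mathcal N(u)+\kappa)$ is then a compact self-map of $\mathcal P$, by Proposition \ref{prop-space} and a test with the negative part. Its fixed points are bounded by \cite[Theorem 4.2]{HW}.

Let $u=\mathcal K_\kappa(u)$ and fix a nonzero cutoff function $\zeta$ supported in $\Omega$. Testing with $\zeta^{q^+}(1+u)^{1-q^+}$ and using \eqref{young}, we get
\[
\int_\Omega\frac{u^{r(x)-1}+\kappa}{(1+u)^{q^+-1}}\,\zeta^{q^+}\le C\int_\Omega\frac{\HH(x,(1+u)|\nabla\zeta|)}{(1+u)^{q^+}}\le C.
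\]
Since $r^->q^+$, the quotient on the left tends to infinity with $\kappa$, uniformly in $u$. So $\mathcal K_{\kappa_0}$ has no fixed point for some $\kappa_0>0$. For $0\le\kappa\le\kappa_0$ the functions $h+\kappa$ satisfy (H2) with a common $\omega$. By Theorem \ref{thm-bound}, the fixed points are uniformly bounded in $L^\infty(\Omega)$. Testing with $u$ bounds them in $\Wz(\Omega)$. Hence the fixed point index of $\mathcal K_0$ on a large ball of $\mathcal P$ is $0$.

Now let $\mathcal Lu=\vartheta\mathcal N(u)$ with $u\in\mathcal P$, $\|u\|\le1$ and $\vartheta\in[0,1]$. Testing with $u$ and applying Young's inequality and the embeddings above, we obtain
\[
\|u\|^{q^+}\le\int_\Omega\HH(x,|\nabla u|)\le C\int_\Omega\big(u^\varrho+\Psi(x,u)\big)\le C\|u\|^{\min\{\varrho,s^-\}}.
\]
So $u=0$ or $\|u\|\ge c>0$, and the index of $\mathcal K_0$ on a small ball is $1$. By additivity of the index, $\mathcal K_0$ has a nonzero fixed point.
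\end{proof}

\section{The sharp range of exponents for universal a priori bounds}\label{S5}

In this section the exponents are constant, and we assume the following.
\begin{enumerate}
\item[(H3)] We have $1<p<q<\min\{N,p^*\}$, $q<r<q^*$ and $\alpha\in(0,1]$.
\end{enumerate}

We first treat the left inequality in \eqref{window}. When it fails, a H\"older continuous weight can form highly conducting spherical shells around a boundary point. The Dirichlet condition keeps the solution close to zero on each shell, so the region between two consecutive shells carries a solution of its own.

\begin{proposition}\label{prop-low}
Let \textup{(H3)} hold with $r<p^*$ and $\frac1\alpha(\frac qp-1)\ge\frac1p-\frac1r$. Then there is $\mu\in C^{0,\alpha}(\close)$, smooth and positive away from one point of $\partial\Omega$, for which \eqref{model} has a sequence of solutions that is unbounded in $L^\infty(\Omega)$.
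\end{proposition}

\begin{proof}
Put $\gamma=p/(r-p)$ and $\beta=(\gamma+1)(q-p)$. The assumption says that $\beta\ge\alpha$. After a rigid motion, $0\in\partial\Omega$ and $\Omega\subset\R^N_+$.

\step{Step 1. The weight.}

Let $\chi\colon\R\to[0,1]$ be smooth and $1$-periodic, with $\chi=1$ on $[-\frac14,\frac14]$ and $\chi=0$ on $[\frac13,\frac23]$. For $\Lambda\ge1$, to be chosen later, define
\[
\mu(x)=|x|^\beta\big(1+\Lambda\chi(\log_2|x|)\big).
\]
Since $|\nabla\mu|\le C_\Lambda|x|^{\beta-1}$, we have $\mu\in C^{0,\alpha}(\close)$. Since $\mu(2x)=2^\beta\mu(x)$, the equation in \eqref{model} is invariant under the scalings
\[
u\mapsto u_j,\qquad u_j(x):=2^{j\gamma}u(2^jx),\quad j\in\mathbb Z.
\]
Put $S_\theta=\{2^{-\theta}<|x|<2^\theta\}$ and $U=\{1<|x|<2\}$. Fix a ball $B\Subset\R^N_+\cap\{2^{1/3}<|x|<2^{2/3}\}$. For all large $n$, the domain $D=2^n\Omega$ contains $B$. We will find a solution $u$ in $D$ with $\|u\|_\infty\ge c>0$, where $c$ and $\Lambda$ do not depend on $n$. Its rescaling $u_n$ then solves \eqref{model} and satisfies $\|u_n\|_\infty\ge c2^{n\gamma}$.

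\step{Step 2. A penalized problem.}

For $\eps\in(0,1)$ define
\[
\tilde f(x,t)=\begin{cases}t_+^{r-1}&\text{if }x\in U,\\ \min\{t_+,\eps|x|^{-\gamma}\}^{r-1}&\text{if }x\notin U,\end{cases}
\]
and let $\tilde F(x,t)=\int_0^t\tilde f(x,\tau)\,d\tau$. From now on, constants $C$ are independent of $n$, $\Lambda$ and $\eps$. On $\Wz(D)$ consider the $C^1$-functional
\begin{equation}\label{J}
J(u)=\int\Big(\frac{|\nabla u|^p}p+\mu(x)\frac{|\nabla u|^q}q-\tilde F(x,u)\Big).
\end{equation}
Outside $U$ we have $\tilde F(x,t)\le\eps^{r-p}|x|^{-p}|t|^p$. For small $\eps$, Hardy's inequality $\int|x|^{-p}|u|^p\le C\int|\nabla u|^p$ therefore gives
\begin{equation}\label{AR}
J(u)-\frac1r\langle J'(u),u\rangle\ge\frac12\Big(\frac1q-\frac1r\Big)\int\HH(x,|\nabla u|).
\end{equation}
So Palais-Smale sequences are bounded. They are precompact by the compact embedding into $L^r(D)$ and the $(S_+)$-property.

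Since $\tilde F\le|t|^r/r$ and $q<r<p^*$, the functional $J$ has a positive lower bound on small spheres about $0$. For a fixed nonzero $0\le\ph\in C_c^\infty(B)$, the function $t\mapsto J(t\ph)$ does not depend on $n,\Lambda,\eps$ and tends to $-\infty$. The mountain pass theorem and \eqref{AR} give a critical point $u\ne0$ with
\begin{equation}\label{energy}
\int\HH(x,|\nabla u|)\le C.
\end{equation}
Testing with the negative part shows $u\ge0$, and $u$ is bounded by Proposition \ref{prop-classical}(i).

Each $u_j$ solves $-\dv\cA(x,\nabla u_j)=F_j$ in $2^{-j}D$, where
\begin{equation}\label{Fj}
0\le F_j\le u_j^{r-1},\qquad F_j(x)\le\big(\eps|x|^{-\gamma}\big)^{r-1}\quad\text{if }2^jx\notin U.
\end{equation}
The zero extension of $u_j$ is a subsolution in $\R^N$. This follows by testing with $\eta\min\{1,u_j/\delta\}$ for $0\le\eta\in C_c^\infty(\R^N)$ and letting $\delta\to0$.

\step{Step 3. Smallness on the shells.}

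Let $M=\sup_{j\in\mathbb Z}\esssup_{S_{1/8}}u_j$. This number is finite because $u$ is bounded and has bounded support. Since $u_j(x)=2^{-\gamma}u_{j+1}(x/2)$, we have $u_j\le M$ near both components of $\partial U$. So, for $k\ge M$, the function equal to $(u_j-k)_+$ in $U$ and to $0$ elsewhere is an admissible test function. By \eqref{Fj} and Proposition \ref{prop-classical}(i) with $m=p$,
\begin{equation}\label{between}
u_j\le M+C\eps^{\frac{r-1}{p-1}}\quad\text{in }U,\qquad\text{for all }j\ne0.
\end{equation}

Let $j\notin\{0,1\}$. Applying \eqref{between} to $j$ and $j-1$ gives $u_j\le C(1+M)$ in $S_1$, and \eqref{Fj} gives $F_j\le C$ there. Take a cutoff function $\zeta$ supported in $S_{2/3}$ with $\zeta=1$ on $S_{1/3}$. Wherever $\nabla\zeta\ne0$ we have $\mu=|x|^\beta\le C$, whereas $\mu$ is comparable to $\Lambda$ on $S_{1/4}$. Testing with $u_j\zeta^q$ and using \eqref{young}, we obtain
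\[
\Lambda\int_{S_{1/4}}|\nabla u_j|^q\le C\int_{S_1}\big[\HH(x,u_j|\nabla\zeta|)+u_j\big]\le C(1+M)^q.
\]
For $j\in\{0,1\}$, the left-hand side is at most $C$ by \eqref{energy}. Every $u_j$ vanishes on the lower half of the connected shell $S_{1/4}$. So the Sobolev-Poincar\'e inequality gives
\begin{equation}\label{Lq}
\|u_j\|_{L^{q^*}(S_{1/4})}\le C\Lambda^{-1/q}(1+M)\quad\text{for all }j,\qquad\|u_j\|_{L^{q^*}(S_{1/4})}\le C\quad\text{for }j\in\{0,1\}.
\end{equation}

We apply Proposition \ref{prop-classical}(ii) in $S_{1/4}$ with $m=q$, $X=\Lambda^{-1}\cA(x,\nabla u_j)$ and $\kappa=\Lambda^{-1/(q-1)}$. For $j\notin\{0,1\}$ we take $d=0$. For $j\in\{0,1\}$ we take $d=u_j^{r-q}$, which by \eqref{Lq} is bounded in $L^\theta$ with $\theta=q^*/(r-q)>N/q$. In both cases the structure constant $L$ is independent of $j,n,\Lambda,\eps$. Taking the supremum over $j$, we get $M\le C\Lambda^{-1/q}(1+M)$. For large $\Lambda$ this yields $M\le C\Lambda^{-1/q}$.

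\step{Step 4. Removing the penalization.}

Since $r>p$, we can choose first $\eps$ small and then $\Lambda$ large so that the right-hand side of \eqref{between} is at most $2^{-\gamma}\eps$. Scaling back gives $u\le\eps|x|^{-\gamma}$ outside $U$. Hence $\tilde f(x,u)=u^{r-1}$, and $u$ solves the original equation in $D$.

If $u\le\eps|x|^{-\gamma}$ held in $U$ as well, then Hardy's inequality would give
$\int|\nabla u|^p\le\int u^r\le C\eps^{r-p}\int|\nabla u|^p$.
For small $\eps$ this forces $u=0$. Therefore $\|u\|_\infty\ge2^{-\gamma}\eps$, as required in Step 1.
\end{proof}

Next, we treat the right inequality in \eqref{window}. Here no smoothness of the weight helps.

\begin{proposition}\label{prop-high}
Let \textup{(H3)} hold with $r\ge p^*$. Then there is $0\le\mu\in C^\infty(\close)$ for which \eqref{model} has a sequence of solutions that is unbounded in $L^\infty(\Omega)$.
\end{proposition}

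\begin{proof}
The main point is the following statement about concentric balls with an arbitrary center.

\vskip5pt
\textbf{Claim:} Let $B_{3\rho}\subset\Omega$ and $\nu,M>0$. There is $\eps\in(0,\nu)$ such that \eqref{model} has a solution with $\|u\|_\infty>M$ for every $0\le\mu\in L^\infty(\Omega)$ satisfying
\begin{equation}\label{well}
\mu=\eps\ \text{ in }B_{\rho/4},\qquad\mu\ge\eps\ \text{ in }B_{2\rho},\qquad\mu=\nu\ \text{ in }W:=B_{2\rho}\setminus\overline{B_{\rho/2}}.
\end{equation}

Arguing by contradiction, it suffices to take $\eps_n\to0$ and arbitrary weights $\mu_n$ as in \eqref{well}, and to find for large $n$ solutions $u_n$ with $\|u_n\|_\infty\to\infty$. Fix $\varrho\in(q,p^*)$ and put
\[
\tilde f(x,t)=t_+^{r-1}\quad\text{for }x\in B_\rho,\qquad\tilde f(x,t)=\min\{t_+^{r-1},t_+^{\varrho-1}\}\quad\text{for }x\notin B_\rho.
\]
Let $J_n$ be the functional \eqref{J} on $\Omega$ with this nonlinearity and the weight $\mu_n$. Its energy space embeds compactly into $L^\varrho(\Omega)$. It also embeds compactly into $L^r(B_\rho)$, because $\mu_n\ge\eps_n$ there and $r<q^*$. Since $\tilde f(x,t)/t^{\varrho-1}$ is nondecreasing for $t>0$,
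\[
J_n(u)-\frac1\varrho\langle J_n'(u),u\rangle\ge\Big(\frac1q-\frac1\varrho\Big)\int_\Omega\HH_n(x,|\nabla u|).
\]
As before, the mountain pass theorem applies. Using all paths from $0$ to $\{J_n<0\}$, we get critical points $0\le u_n\ne0$ such that
\[
\limsup_{n\to\infty}J_n(u_n)\le\Big(\frac1p-\frac1r\Big)\inf_{0\le\ph\in C_c^\infty(B_{\rho/4}),\ \ph\ne0}\Big(\frac{\|\nabla\ph\|_p}{\|\ph\|_r}\Big)^{\frac{pr}{r-p}}.
\]
In particular, $\int\HH_n(x,|\nabla u_n|)$ is bounded.

We show that $u_n\rightharpoonup0$ in $W_0^{1,p}(\Omega)$. If $r>p^*$, the infimum is zero, and $u_n\to0$ even strongly. Let $r=p^*$. The function $t^{1-q}\frac d{dt}J_n(tu_n)$ is decreasing and vanishes at $t=1$. Since $\tilde F\le|t|^r/r$, it follows that
\[
J_n(u_n)=\max_{t>0}J_n(tu_n)\ge\frac1N\Big(\frac{\|\nabla u_n\|_p}{\|u_n\|_{p^*}}\Big)^N.
\]
So the Sobolev quotients of $u_n$ tend to the best constant. By Lions \cite[Theorem I.1]{Lions}, the normalized sequence is precompact up to translations and dilations. Extremals are positive on all of $\R^N$ and $\Omega$ is bounded, so the sequence concentrates. Again $u_n\rightharpoonup0$.

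By \eqref{well}, the sequence $u_n$ is bounded in $W^{1,q}(W)$. Proposition \ref{prop-classical}(ii) with $m=q$ and $d=u_n^{r-q}$ shows that it is locally uniformly bounded in $W$. The same result shows that each $u_n$ is locally bounded in $B_{2\rho}$. By Proposition \ref{prop-reg}, $u_n\to0$ locally uniformly in $W$. Thus $u_n\le1/2$ near $\partial B_\rho$ for large $n$.

Choose $\theta>N/p$ with $\theta(\varrho-p)<p^*$. By Proposition \ref{prop-classical}(i) in $\Omega\setminus\overline{B_\rho}$, the number $L_n=\esssup_{\Omega\setminus B_\rho}u_n$ is finite and
\[
L_n\le\tfrac12+C\|u_n^{\varrho-p}\|_\theta^{1/(p-1)}L_n=\tfrac12+o(1)L_n.
\]
So $L_n\le1$ for large $n$, and $u_n$ solves \eqref{model}. If a subsequence were bounded in $L^\infty(\Omega)$, we would have both $\|\nabla u_n\|_p^p\le\int u_n^r\to0$ and $\|\nabla u_n\|_p^p\le C\int u_n^{p^*}\le C\|\nabla u_n\|_p^{p^*}$. This is impossible since $u_n\ne0$, and the Claim is proved.

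\vskip5pt
Now choose disjoint balls $B_{3\rho_i}(z_i)\subset\Omega$, $i\in\mathbb N$. Let $\zeta_i$ be a cutoff function between $B_{2\rho_i}(z_i)$ and $B_{3\rho_i}(z_i)$, and let $\eta_i$ be one between $B_{\rho_i/4}(z_i)$ and $B_{\rho_i/2}(z_i)$. Take $\nu_i>0$ with $\nu_i(\|\zeta_i\|_{C^i}+\|\eta_i\|_{C^i})\le2^{-i}$, and let $\eps_i$ be given by the Claim with $M=i$. The weight
\[
\mu=\sum_i\big(\nu_i\zeta_i-(\nu_i-\eps_i)\eta_i\big)
\]
is smooth and nonnegative, and it satisfies \eqref{well} around each $z_i$. Hence \eqref{model} has a solution with $\|u\|_\infty>i$ for every $i$.
\end{proof}

We can now state the characterization announced in the Introduction.

\begin{theorem}\label{thm-iff}
Let \textup{(H3)} hold and let $\Omega$ be any bounded domain of class $C^1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $0\le\mu\in C^{0,\alpha}(\close)$, the set of solutions of \eqref{model} is bounded in $L^\infty(\Omega)$.
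\item[(ii)] For every $L>0$ there is $C$ such that $\|u\|_\infty\le C$ for all solutions of \eqref{model} and all $\mu\ge0$ with $\|\mu\|_{C^{0,\alpha}(\close)}\le L$.
\item[(iii)] The exponents satisfy $\displaystyle\frac1\alpha\Big(\frac qp-1\Big)<\frac1p-\frac1r<\frac1N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm-bound} with $\lambda=0$, $h=0$ and $s$ slightly larger than $q$ shows that (iii) implies (ii). Clearly (ii) implies (i). If (iii) fails, then (i) fails by Proposition \ref{prop-low} when $r<p^*$, and by Proposition \ref{prop-high} when $r\ge p^*$.
\end{proof}

\end{document}
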